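\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\title[Exceptional collections on toric Fano manifolds]{Lengths of exceptional collections of line bundles on toric Fano manifolds}
\author{Claude}
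\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponential rate at which King's conjecture fails for toric Fano manifolds. Every toric Fano manifold $X$ of Picard number $\rho$ has a strong exceptional collection of at least $\rho\,2^{1-\rho}\rk K_0(X)$ line bundles. We construct examples on which every exceptional collection of line bundles, strong or not, has length at most $2^{-\rho+o(\rho)}\rk K_0(X)$. This extends asymptotically Efimov's theorem for $\rho=3$, where the optimal constant is $3/4$. As an application, we show that no fixed positive proportion of a full exceptional collection can be required to consist of vector bundles of bounded rank.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How much of the derived category of a toric variety can be described by an exceptional collection of line bundles? By a theorem of Kawamata \cite{Kaw06}, a smooth projective toric variety $X$ always has a full exceptional collection, whose length is necessarily $\rk K_0(X)$. King \cite{Kin97} conjectured that there is one which is strong and consists of line bundles. After Hille and Perling \cite{HP06} found a counterexample, attention turned to the Fano case. There the conjecture holds in Picard number at most two \cite{CM04, BH09} and in dimension at most four (see \cite{PN17}), but Efimov \cite{Efi14} showed that it fails in Picard number three. It becomes true after the derived category is suitably enlarged \cite{BBB24}.

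To measure the failure, let $\ell(X)$ be the maximal length of an exceptional collection of line bundles on $X$, not necessarily strong, and put
\begin{equation*}
c(\rho) \, := \, \inf \Bigl\{ \, \frac{\ell(X)}{\rk K_0(X)} \ \Big| \ X \text{ is a toric Fano manifold of Picard number } \rho \, \Bigr\}.
\end{equation*}
Thus $c(1)=c(2)=1$, and Efimov's theorem says precisely that $c(3)=3/4$. This leaves the problem of how $c(\rho)$ behaves as $\rho$ grows, and in particular whether a positive proportion of King's conjecture survives for all toric Fano manifolds. We are not aware of an earlier answer. We work over $\bC$, and prove the following

\begin{thm}[= Proposition \ref{lower_bound}, Corollary \ref{all_rho}] \label{main_intro}
We have
\begin{equation*}
\frac{\rho}{2^{\rho-1}} \ \leq \ c(\rho) \ \leq \ 2^{-\rho + O(\rho^{7/8}\log \rho)} .
\end{equation*}
In particular, $c(\rho)^{1/\rho}$ tends to $1/2$. The lower bound is achieved by strong collections.
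\end{thm}

The lower bound is the easy half. It uses the construction of Borisov and Hua \cite{BH09}, also used in \cite{Efi14}, which takes the lattice points of $\Pic(X)$ lying over half of a zonotope. Half-zonotopes likewise define the windows of \cite{SVdB17, HLS20}. The content of Theorem \ref{main_intro} is that, up to a subexponential factor, no choice of line bundles does better in general.

We now describe the proof of the upper bound. Call a class $d \in \Pic(X)$ \emph{acyclic} if $H^*(X,\cO(d))=0$; such classes are studied in \cite{ABKW20} under the name ``immaculate''. Let $Q_1$ and $Q_2$ be the first and the second half of an exceptional collection of line bundles. Then
\begin{equation} \label{halves_intro}
\parbox{0.85\textwidth}{the difference set $Q_1-Q_2 \subset \Pic(X)$ consists of acyclic classes.}
\end{equation}
By the Brunn--Minkowski inequality, taking a difference set multiplies volume by at least $2^{\rho}$. We therefore want a variety with not many more acyclic classes than $\rk K_0(X)$.

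The product $(\bP^{N})^{\rho}$ is far from having this property, since one coordinate suffices to make a class acyclic. However, it is the moduli space of thin representations of a tree with $N+1$ parallel arrows on each edge. We take such a tree and add one more arrow between every pair of vertices. For large $N$ the new arrows hardly change $\rk K_0$, but they create many new line bundles with cohomology, which we detect by localization (Proposition \ref{nonvanishing}). We deduce that
\begin{equation} \label{slice_intro}
\parbox{0.85\textwidth}{the acyclic classes are bounded, and those in a certain subspace $W$ of codimension $o(\rho)$ fill a volume at most $N^{\dim W}e^{o(\rho)}$.}
\end{equation}
It then suffices to apply \eqref{halves_intro} in each translate of $W$. The use of regions of non-acyclic classes goes back to the forbidden cones of \cite{BH09}, on which \cite{Efi14} also relies.

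On these examples, exceptional vector bundles of small rank are line bundles. This gives the following

\begin{cor}[= Corollary \ref{bounded_rank}]
For every $\delta>0$ and $r \geq 1$, there is a toric Fano manifold $X$ on which every exceptional collection contains fewer than $\delta \rk K_0(X)$ vector bundles of rank at most $r$. Its Picard number can be chosen to depend only on $\delta$.
\end{cor}

Our examples have very large dimension, and we do not determine the exact value of $c(\rho)$ for any $\rho\geq 4$ (see Remark \ref{final_remark}).

\section{Line bundles on toric Fano manifolds}

In this section, we fix notation and prove the lower bound. We refer to \cite{CLS11} for the standard facts on toric varieties.

Let $X$ be a toric Fano manifold of Picard number $\rho$ with character lattice $M$, and let $\{\nu_e\}_{e\in E}$ be the primitive generators of the rays of its fan. They are the vertices of a simplicial polytope $\Pi$, whose faces span the cones of the fan. There is an exact sequence
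\begin{equation*}
0 \to M \to \bZ^E \xrightarrow{\ \partial\ } \Pic(X) \to 0 .
\end{equation*}
Write $\beta_e$ for the image of the $e$-th basis vector, so that $\theta := \sum_e \beta_e$ is the anticanonical class. The rank of $K_0(X)$ is the number of torus fixed points, which is also the normalized volume of $\Pi$. By \cite[Theorem 9.1.3]{CLS11}, we have
\begin{equation} \label{toric_cohom}
H^i(X,\cO(d)) \, \cong \, \bigoplus_{a \in \bZ^E,\ \partial a = d} \widetilde{H}^{i-1}(\Sigma_a ; \bC),
\end{equation}
where $\Sigma_a$ is the full subcomplex of the boundary of $\Pi$ on the vertices $\nu_e$ with $a_e<0$. Every line bundle on $X$ is exceptional, so that $\cO(d_1),\ldots,\cO(d_l)$ is an exceptional collection if and only if $d_i-d_j$ is acyclic for all $i<j$.

\begin{prop} \label{lower_bound}
There is a strong exceptional collection of at least $\rho\,2^{1-\rho}\rk K_0(X)$ line bundles on $X$.
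\end{prop}

\begin{proof}
Let $\varphi$ be the degree with respect to an ample class, scaled so that $\varphi(\theta)=1$. Consider the cylinder
\begin{equation*}
C \, := \, \Bigl\{ \, d \in \textstyle\sum_e (-\tfrac14,\tfrac14)\beta_e + \bR\theta \ \Big| \ 0\leq \varphi(d)<1 \, \Bigr\} \, \subset \, \Pic(X)_{\bR}.
\end{equation*}
A lattice point $d \in C-C$ satisfies $\varphi(d)>-1$, and has the form $\sum_e c_e\beta_e$ with $|c_e-\tau|<\frac12$ for some $\tau \in \bR$. If $\partial a=d$, then $a_e-c_e=\langle \mu,\nu_e\rangle$ for some $\mu\in M_{\bR}$. Hence the hyperplane $\langle\mu,-\rangle=-\tau-\frac12$ strictly separates the vertices with $a_e<0$ from the others. Not all $a_e$ are negative, since $\varphi(d)>-1$. Thus $\Sigma_a$ is either empty or a deformation retract of a cap of the boundary of $\Pi$. By \eqref{toric_cohom}, $\cO(d)$ has no higher cohomology. The lattice points in any translate of $C$, ordered by $\varphi$, therefore form a strong exceptional collection. By averaging, some translate contains at least $\vol(C)$ of them.

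The formula for the volume of a zonotope gives
\begin{equation*}
\vol(C) \, = \, 2^{1-\rho}\sum_{J\subset E,\ |J|=\rho-1} \bigl|\det\bigl(\theta,(\beta_e)_{e\in J}\bigr)\bigr| .
\end{equation*}
The quotient of $\Pic(X)$ by $\theta$ and $(\beta_e)_{e\in J}$ is the cokernel of the map $M\oplus\bZ\to\bZ^{E\setminus J}$ given by $(\mu,j)\mapsto(\langle\mu,\nu_e\rangle+j)_e$. Hence the term indexed by $J$ is the normalized volume of the simplex with vertices $(\nu_e)_{e\notin J}$. For a general point of $\Pi$, the ways of writing it as a convex combination of the $\nu_e$ form a polytope of dimension $\rho-1$. This polytope has at least $\rho$ vertices, so the point lies in at least $\rho$ of these simplices. The sum is thus at least $\rho\rk K_0(X)$.
\end{proof}

\section{A family of toric quiver varieties}

In this section, we construct the examples. They are moduli spaces of thin representations for the canonical stability condition, as in \cite{AH99}. Fix integers
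\begin{equation} \label{parameters}
k\gg 0, \qquad m := k^8, \qquad N\geq 2^{km},
\end{equation}
and put $\epsilon := (2m+1)(m+1)^2/N<1$. From now on, $k$ is assumed to exceed a sufficiently large absolute constant, and the constants implied by $O(-)$ are absolute.

Let $V:=\{0,1,\ldots,2m+1\}$, and write
\begin{equation*}
t:=0,\qquad V^+:=\{1,\ldots,m\},\qquad V^-:=\{m+1,\ldots,2m\},\qquad s:=2m+1 .
\end{equation*}
Consider the quiver on $V$ whose set $E$ of arrows consists of
\begin{enumerate}
\item one arrow $j\to i$ for each pair $i<j$;
\item $N$ more arrows $s\to i$ for each $i\in V^+\cup\{t\}$;
\item $N+2(m+1)^2$ more arrows $j\to t$ for each $j\in V^-$.
\end{enumerate}
It has no oriented cycles. Let $\Lambda\subset\bZ^V$ be the lattice of vectors with coordinate sum zero. For an arrow $e: j\to i$, let $\beta_e\in\Lambda$ have coordinate $1$ at $i$, coordinate $-1$ at $j$, and $0$ elsewhere. Put $\theta:=\sum_e\beta_e$.

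For $d\in\bR^V$ and $S\subset V$, write $d(S):=\sum_{i\in S}d_i$. Let $\inn(S)$ and $\out(S)$ be the numbers of arrows entering and leaving $S$, so that $\theta(S)=\inn(S)-\out(S)$. We also write $S^{\pm}:=S\cap V^{\pm}$.

\begin{lem} \label{cuts}
Let $\emptyset\neq S\subsetneq V$. Then $\theta(S)\neq0$, and $\inn(S),\out(S)\leq 3mN$. Moreover:
\begin{enumerate}
\item if $s,t\notin S$, then $\out(S)\leq N(|S^-|+\epsilon)$, and $\theta(S)>0$ if and only if $|S^+|>|S^-|$;
\item if $t\in S$ and $s\notin S$, then $\out(S)\leq N\epsilon$ and $\theta(S)>0$;
\item if $s,t\in S$, then $\out(S)\leq N(m-|S^+|+\epsilon)$, and $\theta(S)>0$ if and only if $|S^+|\geq|S^-|$.
\end{enumerate}
Finally, $\out(\{t\})=\out(V\setminus\{s\})=0$.
\end{lem}

\begin{proof}
At most $(m+1)^2$ arrows of the first kind join $S$ to its complement. Counting the other arrows gives the bounds on $\inn$ and $\out$. In case (1), $\theta(S)$ differs from
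\[
N(|S^+|-|S^-|)-2(m+1)^2|S^-|
\]
by at most $(m+1)^2$, which determines its sign as stated. In case (2), the $N$ arrows $s\to t$ enter $S$. The remaining signs follow from $\theta(S)=-\theta(V\setminus S)$. The last statement holds because $t$ is a sink and $s$ is a source.
\end{proof}

If $T\subset E$ is a spanning tree, then $(\beta_e)_{e\in T}$ is a basis of $\Lambda$. The coefficient of $\beta_e$ in $d$ is $d(S_e)$, where $S_e$ is the component of $T\setminus e$ containing the head of $e$. We say that $T$ is \emph{stable} if $\theta(S_e)>0$ for all $e\in T$.

\begin{defn}
Grade $\bC[x_e : e\in E]$ by $\deg x_e=\beta_e$. Let $X_{m,N}$ be the GIT quotient of $\bC^E$ by the torus with character lattice $\Lambda$, with respect to $\theta$.
\end{defn}

\begin{prop} \label{X_basic}
The variety $X=X_{m,N}$ is a toric Fano manifold with $\Pic(X)=\Lambda$ and anticanonical class $\theta$. Its torus fixed points correspond to the stable trees. Moreover, $\rk K_0(X)\geq N^{2m+1}$, and any $N$ rays of its fan lie in a common cone.
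\end{prop}

\begin{proof}
A point of $\bC^E$ is semistable if and only if $\theta$ lies in the cone spanned by the degrees of its nonzero coordinates. Since $\theta(S)\neq0$ for all $\emptyset\ne S\subsetneq V$, this happens if and only if its support contains a stable tree. Hence the action on the semistable locus is free, and $X$ is covered by the affine spaces $\bC^{E\setminus T}$ with $T$ stable. It is projective since there are no oriented cycles, and $\theta$ descends to an ample class.

Choose one arrow $s\to i$ for each $i\in V^+\cup\{t\}$, and one arrow $j\to t$ for each $j\in V^-$. The sets $S_e$ of the resulting tree are $\{i\}$ for $i\in V^+$, the set $\{t\}\cup V^-$, and $V\setminus\{j\}$ for $j\in V^-$. The tree is therefore stable by Lemma \ref{cuts}. Each of its $2m+1$ arrows can be chosen in more than $N$ ways. This bounds $\rk K_0(X)$, and shows that any $N$ arrows are avoided by some stable tree. Thus any $N$ of the divisors $x_e=0$ meet, and the unstable locus has codimension at least two. The statements on $\Pic(X)$ and the anticanonical class follow.
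\end{proof}

For the rest of the paper, $X$ denotes $X_{m,N}$.

\section{Non-vanishing of cohomology}

In this section, we attach a cone of non-acyclic classes to each stable tree which is a path.

\begin{defn}
Let $w=(w_0,\ldots,w_{2m+1})$ be an ordering of $V$. Its \emph{segments} are the sets $S_i:=\{w_0,\ldots,w_{i-1}\}$ for $1\leq i\leq 2m+1$. We say that $w$ is \emph{admissible} if, for each such $i$,
\begin{equation*}
w_{i-1}<w_i \quad\Longleftrightarrow\quad \theta(S_i)>0 .
\end{equation*}
\end{defn}

\begin{prop} \label{nonvanishing}
Let $w$ be admissible and let $d\in\Lambda$. Suppose that $d(S)\geq\out(S)$ for all segments $S$ of $w$, or that $-d(S)\geq\inn(S)$ for all segments $S$ of $w$. Then $d$ is not acyclic.
\end{prop}

\begin{proof}
The second hypothesis is the first one for $-\theta-d$. By Serre duality, we may therefore assume the first.

Choose an arrow between $w_{i-1}$ and $w_i$ for each $i$. These form a spanning tree $T_0$, and admissibility says exactly that $T_0$ is stable. Put $\sigma_e:=1$ if the head of $e$ precedes its tail in $w$, and $\sigma_e:=-1$ otherwise. Let $a\in\bZ^E$ be the unique vector with $\partial a=d$ and $a_e=(\sigma_e-1)/2$ for $e\notin T_0$. If $e$ is the $i$-th arrow of $T_0$, evaluating $\partial a=d$ on $S_i$ gives
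\begin{equation*}
a_e \, = \, \begin{cases} d(S_i)-\out(S_i) & \text{if } \sigma_e=1,\\ \out(S_i)-d(S_i)-1 & \text{if } \sigma_e=-1.\end{cases}
\end{equation*}
Thus, for every $e\in E$, we have $a_e\geq0$ if and only if $\sigma_e=1$. We will show that the monomial $z^a$ occurs in the $(\bC^*)^E$-equivariant Euler characteristic of $\cO(d)$.

For a spanning tree $T$, let $a_T$ be the solution of $\partial a_T=d$ supported on $T$. For $e\notin T$, let $c_{T,e}\in\ker\partial$ be the vector supported on $T\cup\{e\}$ whose $e$-th coordinate is $1$. By the Atiyah--Bott formula (see \cite[\S 13.2]{CLS11}), the Euler characteristic is
\begin{equation*}
\sum_{T\text{ stable}} \frac{z^{a_T}}{\prod_{e\notin T}(1-z^{c_{T,e}})} .
\end{equation*}
We expand it in the manner of Lawrence and Varchenko \cite{Law91, Var87}. Choose $\xi\in\bR^E$ such that $\xi_e=0$ for $e\in T_0$, while the numbers $\sigma_e\xi_e$ for $e\notin T_0$ are positive and linearly independent over $\bQ$. Then $\langle\xi,c\rangle\neq0$ for every nonzero $c\in\ker\partial$. Expand $(1-z^c)^{-1}$ as $\sum_{j\geq0}z^{jc}$ if $\langle\xi,c\rangle>0$, and as $-\sum_{j<0}z^{jc}$ otherwise. Since $a=a_T+\sum_{e\notin T}a_ec_{T,e}$, the term indexed by $T$ contributes $\pm1$ to the coefficient of $z^a$ if
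\begin{equation} \label{contributes}
\sigma_e\langle\xi,c_{T,e}\rangle>0 \qquad\text{for all } e\notin T,
\end{equation}
and contributes $0$ otherwise.

The tree $T_0$ satisfies \eqref{contributes}. Suppose that $T$ does, and let $p$ be the linear form on $\Lambda$ with $p(\beta_e)=\xi_e$ for $e\in T$. Since $\langle\xi,c_{T,e}\rangle=\xi_e-p(\beta_e)$, we have $p(\sigma_e\beta_e)\leq\sigma_e\xi_e$ for all $e\in E$. In particular, $p(\sigma_e\beta_e)\leq0$ for $e\in T_0$. For any arrow $f$, the vector $\sigma_f\beta_f$ is a sum of vectors $\sigma_e\beta_e$ with $e\in T_0$. If $f\notin T_0$, we obtain $p(\sigma_f\beta_f)\leq0<\sigma_f\xi_f$, so that $f\notin T$. Hence $T=T_0$, and the coefficient of $z^a$ is $\pm1$.
\end{proof}

All the orderings that we need have the following form. Given disjoint sequences $Y,Z$ of distinct elements of $V^+\cup V^-$, let $[\,Y\mid Z\,]$ be the ordering
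\begin{equation*}
Y,\quad t,\quad \text{the rest of $V^+\cup V^-$ in increasing order},\quad s,\quad Z .
\end{equation*}
We write $A^{\uparrow}$ and $A^{\downarrow}$ for a set $A$ listed in increasing and in decreasing order.

\begin{lem} \label{orderings}
Let $A,A'\subset V^-$ and $B,B'\subset V^+$. The ordering $[\,Y\mid Z\,]$ is admissible provided that
\begin{enumerate}
\item $Y=A^{\downarrow}$; or $Y=(i,A^{\downarrow})$ with $i\in V^+$ and $A\neq\emptyset$; or $Y=(B^{\uparrow},A^{\uparrow})$ with $|A|=|B|$; and
\item $Z=B'^{\downarrow}$; or $Z=(B'^{\uparrow},A'^{\uparrow})$ with $|A'|=|B'|-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Compare the ascents of the ordering with the signs in Lemma \ref{cuts}. Case (1) of that lemma applies to the segments contained in $Y$, case (2) to those ending in the increasing run from $t$ and not containing $s$, and case (3) to the others.
\end{proof}

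\section{Boundedness of acyclic classes}

We next show that $X$ has only finitely many acyclic classes. It will be important that the bound is linear in $N$ and polynomial in $m$.

\begin{prop} \label{bounded}
If $d\in\Lambda$ is acyclic, then $|d_i|\leq m^5N$ for all $i\in V$.
\end{prop}

\begin{proof}
Let $v$ be either of the vectors $\pm d/N$. By Lemma \ref{cuts} and Proposition \ref{nonvanishing},
\begin{equation} \label{small_segment}
\text{every admissible ordering has a segment $S$ with $v(S)<3m$.}
\end{equation}
Let $p^{\pm}$ and $q^{\pm}$ be the sums over $i\in V^{\pm}$ of $\max(v_i,0)$ and of $\max(-v_i,0)$ respectively, and put
\begin{equation*}
\alpha:=v_t+p^-,\qquad \gamma:=q^+-v_s,\qquad H:=p^++q^++|v_s| .
\end{equation*}
Since $v(V)=0$, we have $\alpha+p^+=\gamma+q^-$. We claim that
\begin{align}
\min(\alpha,\gamma)&\leq 9m^2, \label{b1}\\
v_i&\leq q^-+\max(-\alpha,0)+6m^2 &&\text{for } i\in V^+, \label{b2}\\
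-v_j&\leq 2H+6m^2 &&\text{for } j\in V^-. \label{b3}
\end{align}
Let $A:=\{j\in V^- : v_j\geq3m\}$ and $B:=\{i\in V^+ : v_i\leq-3m\}$. A segment $S$ with $S\subset A$ or $V\setminus S\subset B$ satisfies $v(S)\geq3m$, so we disregard such segments when applying \eqref{small_segment}.

For \eqref{b1}, use $[\,A^{\downarrow}\mid B^{\downarrow}\,]$. A remaining segment is either the union of $A\cup\{t\}$ with a subset of $V^+\setminus B$, or the complement of the union of $B\cup\{s\}$ with a subset of $V^-\setminus A$. Accordingly, $v(S)\geq\alpha-6m^2$ or $v(S)\geq\gamma-6m^2$.

For \eqref{b2}, we may assume $v_i>0$, and use $[\,i,(V^-)^{\downarrow}\mid B^{\downarrow}\,]$. A remaining segment satisfies $v(S)\geq v_i-q^-$ if $t\notin S$, and $v(S)\geq v_i-q^-+\alpha-3m^2$ if $t\in S$.

For \eqref{b3}, we may assume $v_j<0$, and use $[\,A^{\downarrow}\mid 1,2,j\,]$. Note that $\alpha=\gamma+q^--p^+\geq -v_j-H$. If a remaining segment is the union of $A\cup\{t\}$ with a subset of $V^+$, then $v(S)\geq\alpha-3m^2-H$. Otherwise its complement contains $j$ and lies in $(V^-\setminus A)\cup\{s,1,2\}$, so that $v(S)\geq-v_j-H-3m^2$. This proves the claim.

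Now take $v=d/N$, and let $\alpha',\gamma'$ be the quantities attached to $-v$. Then
\begin{align*}
\gamma+\gamma'&=p^++q^+, & \alpha+\alpha'&=p^-+q^-,\\
\alpha+\gamma'&=q^++q^-, & \gamma+\alpha'&=p^++p^-.
\end{align*}
By \eqref{b1}, in one of these four equations both terms on the left are at most $9m^2$. The terms on the right are nonnegative, so all four terms of that equation are $O(m^2)$. We deduce that $H=O(m^3)$.
\begin{enumerate}
\item For the first equation, this follows from $v_s=q^+-\gamma$.
\item For the second, \eqref{b2} applied to $\pm v$ gives $p^++q^+=O(m^3)$. As $v_t=\alpha-p^-$ and $v(V)=0$, we also get $v_s=O(m^3)$.
\item For the third, \eqref{b2} gives $p^+=O(m^3)$, and $v_s=\gamma'-p^+$.
\item The fourth equation is the third one for $-v$.
\end{enumerate}
Applying \eqref{b3} to $\pm v$ now gives $v_j=O(m^3)$ for $j\in V^-$. Finally $v(V)=0$ gives $v_t=O(m^4)$.
\end{proof}

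\section{The volume of the acyclic locus}

The goal of this section is to make \eqref{slice_intro} precise. Put $n:=m/k=k^7$, and divide each of $V^+$ and $V^-$ into $n$ consecutive intervals of length $k$, called \emph{blocks}. Let
\begin{equation*}
W \, := \, \{\, u\in\bR^V \mid u_t=u_s=0 \text{ and } u(I)=0 \text{ for every block } I \,\}.
\end{equation*}
This space has dimension $2m-2n$. Omitting one vertex from each block gives a system of coordinates which identifies $W\cap\Lambda$ with $\bZ^{2m-2n}$. We measure volume in any such system.

For $u\in W$, write $M_I(u):=\max_{i\in I}u_i\geq0$, and put
\begin{align*}
\Phi(u) &:= \sum_{I\subset V^+}M_I(u)+\sum_{I\subset V^-}\min(M_I(u),1),\\
\Psi(u) &:= \sum_{I\subset V^+}\min(M_I(-u),1)+\sum_{I\subset V^-}M_I(-u).
\end{align*}

\begin{defn}
A vector $u\in W$ is \emph{regular} if $\epsilon\leq|u_i|\leq m^5$ for all $i\in V^+\cup V^-$, and fewer than $k^5$ of these coordinates satisfy $|u_i|<2^{-k^4}$.
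\end{defn}

We wish to move the largest entry of each block to the front of an ordering. The next lemma adjusts this choice slightly, so as to control the partial sums of the entries left behind.

\begin{lem} \label{selection}
Let $u\in W$ be regular, let $U$ be $V^+$ or $V^-$, and let $n'\in\{n-1,n\}$. There is a subset $A\subset U$ with $n'$ elements such that
\begin{enumerate}
\item $u_i\geq\epsilon$ for all $i\in A$;
\item $\sum_{i\in A}g(u_i)\geq(1-3/k)\sum_{I\subset U}g(M_I(u))$ for every nondecreasing function $g:\bR_{\geq0}\to\bR_{\geq0}$;
\item $u(F)\leq-\epsilon$ for every nonempty final interval $F$ of the ordered set $U\setminus A$.
\end{enumerate}
The same holds with ``initial'' in place of ``final''.
\end{lem}

\begin{proof}
The last statement follows by reversing the order of $U$. Write $M_I=M_I(u)$, so that $M_I\geq\epsilon$, and choose in each block a \emph{top vertex} at which $M_I$ is attained. Choose $3k^6$ blocks of $U$ with the smallest values of $M_I$, and call them \emph{spare}.

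We go through the blocks from last to first. Let $\sigma_I$ be the sum of $M_J$ over the active blocks $J$ after $I$. Declare $I$ to be \emph{exposed} if $kM_I>\sigma_I$, and \emph{active} if it is exposed or not spare.

There are at most $3k^5$ exposed blocks. Indeed, by regularity, one of the last $k^5$ blocks, say $J$, has $M_J\geq2^{-k^4}/k$. Either $J$ is active or $\sigma_J\geq kM_J$. In both cases $\sigma_I\geq2^{-k^4}/k$ for all earlier blocks $I$. Each further exposed block multiplies the running sum by more than $1+1/k$, and the sum never exceeds $m^6$. Hence there are at most $k\log_2(km^62^{k^4})\leq2k^5$ further exposed blocks.

Take the top vertices of the active blocks, together with all vertices of exposed blocks at which $u$ is positive. This gives at most $n-3k^6+3k^5(k-1)\leq n-1$ vertices. Add top vertices of inactive blocks until there are exactly $n'$, and call the resulting set $A$. Then (1) is clear, and (2) holds because $A$ contains the top vertex of every block which is not spare.

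For (3), let $I$ be the block containing the first element of $F$. Since $u$ has sum zero on each later block, we have $u(F)\leq u(F\cap I)-\sigma_I$. If $I$ is exposed, all entries of $u$ on $F\cap I$ are at most $-\epsilon$. If not, then $u(F)\leq(k-1)M_I-kM_I\leq-\epsilon$.
\end{proof}

\begin{prop} \label{Phi_Psi}
Let $d\in W\cap\Lambda$ be acyclic, and suppose that $u=d/N$ is regular. Then $\Phi(u)$ and $\Psi(u)$ are both less than $(1+4/k)n$.
\end{prop}

\begin{proof}
Note that $(1-3/k)(1+4/k)n\geq n+1$.

Suppose that $\Phi(u)\geq(1+4/k)n$. Apply Lemma \ref{selection} to obtain $B\subset V^+$ and $A\subset V^-$, both with $n$ elements. Then
\begin{equation} \label{surplus1}
u(B)+\sum_{j\in A}\bigl(\min(u_j,1)-1\bigr)\geq1 .
\end{equation}
We check that $d(S)\geq\out(S)$ for each segment $S$ of $[\,B^{\uparrow},A^{\uparrow}\mid\emptyset\,]$, using the bounds of Lemma \ref{cuts}.
\begin{enumerate}
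\item If $S\subset B$, then $u(S)\geq\epsilon$.
\item If $B\subset S\subset B\cup A$, then $u(S)\geq|S^-|+1$ by \eqref{surplus1}, because the summands there are nonpositive.
\item Otherwise, $V\setminus S=F\cup\{s\}$, where $F$ is a final interval of $(V^+\setminus B)\cup(V^-\setminus A)$. If $F\neq\emptyset$, then $u(S)=-u(F)\geq\epsilon$. If $F=\emptyset$, then $d(S)=0=\out(S)$.
\end{enumerate}
This contradicts Proposition \ref{nonvanishing}.

Suppose that $\Psi(u)\geq(1+4/k)n$. Apply the version of Lemma \ref{selection} for initial intervals to $-u$, to obtain $B\subset V^+$ with $n$ elements and $A\subset V^-$ with $n-1$ elements. Then
\begin{equation} \label{surplus2}
-u(A)+\sum_{i\in B}\bigl(\min(-u_i,1)-1\bigr)\geq1 .
\end{equation}
Let $S$ be a segment of $[\,\emptyset\mid B^{\uparrow},A^{\uparrow}\,]$.
\begin{enumerate}
\item If $V\setminus S\subset A$, then $u(S)\geq\epsilon$.
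\item If $A\subset V\setminus S\subset B\cup A$, then $u(S)\geq m-|S^+|+1$ by \eqref{surplus2}.
\item Otherwise, $S=\{t\}\cup F$, where $F$ is an initial interval of $(V^+\setminus B)\cup(V^-\setminus A)$. If $F\neq\emptyset$, then $u(S)\geq\epsilon$. If $F=\emptyset$, then $d(S)=0=\out(S)$.
\end{enumerate}
Again $d(S)\geq\out(S)$ in each case, which is a contradiction.
\end{proof}

Fix a system of coordinates on $W$ as above, and let $K\subset W$ be the cube $[0,1/N)^{\dim W}$.

\begin{prop} \label{volume}
The union of the sets $d/N+K-K$, over all acyclic $d\in W\cap\Lambda$, has volume at most $2(e^5k^2)^{2n}$.
\end{prop}

\begin{proof}
The entries of a vector in $K-K$ have absolute value at most $k/N$. By Propositions \ref{bounded} and \ref{Phi_Psi}, the union is contained in $\Omega_1\cup\Omega_2\cup\Omega_3$, where
\begin{equation*}
\Omega_1:=\{\,u\in W\mid \Phi(u)+\Psi(u)\leq2n(1+5/k)\,\},
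\end{equation*}
and $\Omega_2,\Omega_3$ are the following sets of vectors $u\in W$ with all $|u_i|\leq2m^5$. In $\Omega_2$, some $i\in V^+\cup V^-$ has $|u_i|\leq2\epsilon$. In $\Omega_3$, at least $k^5$ such $i$ have $|u_i|\leq2^{1-k^4}$.

Given any subset of $V^+\cup V^-$, at least half of its elements belong to a common system of coordinates. Therefore
\begin{equation*}
\vol(\Omega_2)+\vol(\Omega_3)\leq\Bigl(8m\epsilon+2^{2m}\bigl(2^{2-k^4}\bigr)^{k^5/2}\Bigr)(4m^5)^{2m}.
\end{equation*}
By \eqref{parameters}, this is at most $2^{-k^9/2+O(k^8\log k)}\leq1$.

To estimate $\vol(\Omega_1)$, let $W_k\subset\bR^k$ be the hyperplane of vectors with sum zero, and let $M(u)$ denote the largest coordinate of $u\in W_k$. Up to replacing $u$ by $-u$, each block contributes the function $f(u)=M(u)+\min(M(-u),1)$ to $\Phi+\Psi$. We have
\begin{equation*}
e^{-kf(u)}\leq e^{-k(M(u)+M(-u))}+e^{-k}e^{-kM(u)} .
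\end{equation*}
If $g$ is positive away from $0$ and positively homogeneous of degree one on $W_k$, then $\int e^{-kg}=(k-1)!\,k^{1-k}\vol\{g\leq1\}$. The set $\{M\leq1\}$ is a simplex of volume $k^{k-1}/(k-1)!$. The set $\{M(u)+M(-u)\leq1\}$ has volume at most $k$: the part where $u_j$ is the smallest coordinate is sent into $[0,1]^{k-1}$ by the injective integral linear map $u\mapsto(u_i-u_j)_{i\neq j}$. By Stirling's formula,
\begin{equation*}
\int_{W_k}e^{-kf}\ \leq\ k\cdot\frac{k!}{k^k}+e^{-k}\ \leq\ k^2e^{-k}.
\end{equation*}
As $W$ is a product of $2n$ copies of $W_k$, we conclude that
\begin{equation*}
\vol(\Omega_1)\ \leq\ e^{2n(k+5)}\int_We^{-k(\Phi+\Psi)}\ \leq\ (e^5k^2)^{2n}. \qedhere
\end{equation*}
\end{proof}

\section{Lengths of exceptional collections}

We now combine Propositions \ref{bounded} and \ref{volume} with the observation \eqref{halves_intro}.

\begin{thm} \label{upper_bound}
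Let $m,N$ be as in \eqref{parameters}, and let $\rho=2m+1$ be the Picard number of $X=X_{m,N}$. Then
\begin{equation*}
\ell(X)\ \leq\ 2^{-\rho+O(\rho^{7/8}\log\rho)}\rk K_0(X).
\end{equation*}
\end{thm}

\begin{proof}
Let $\cO(d_1),\ldots,\cO(d_l)$ be an exceptional collection. The class of $d\in\Lambda$ modulo $W$ is determined by its coordinate at $t$ and the $2n$ block sums $d(I)$. Applying Proposition \ref{bounded} to the classes $d_1-d_j$, we see that the $d_j$ lie in at most $(3km^5N)^{2n+1}$ cosets of $W$.

Let $Q$ be the set of those $d_j$ which lie in one coset. After tensoring with a line bundle, we may assume that $Q\subset W$. Put $h:=\lfloor|Q|/2\rfloor$, and let $Q_1$ and $Q_2$ consist of the first $h$ and the last $h$ elements of $Q$. Each of the sets $Q_i/N+K$ has volume $hN^{-\dim W}$, and $Q_1-Q_2$ consists of acyclic classes. The Brunn--Minkowski inequality and Proposition \ref{volume} give
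\begin{equation*}
2^{\dim W}\,hN^{-\dim W}\ \leq\ \vol\bigl((Q_1/N+K)-(Q_2/N+K)\bigr)\ \leq\ 2(e^5k^2)^{2n}.
\end{equation*}
Since $|Q|\leq2h+1$ and $\dim W=2m-2n$, summing over the cosets yields
\begin{equation*}
l\ \leq\ (3km^5N)^{2n+1}\cdot5\,(e^5k^2)^{2n}(N/2)^{2m-2n}\ =\ N^{\rho}\,2^{-\rho+O(n\log m)}.
\end{equation*}
Finally, $n=m^{7/8}$, and $N^{\rho}\leq\rk K_0(X)$ by Proposition \ref{X_basic}.
\end{proof}

\begin{cor} \label{all_rho}
We have $c(\rho)\leq2^{-\rho+O(\rho^{7/8}\log\rho)}$ for all $\rho\geq2$.
\end{cor}

\begin{proof}
Let $Y$ be a toric Fano manifold. Divide an exceptional collection of line bundles on $Y\times\bP^1$ into two parts, according to the parity of the degree on $\bP^1$. No line bundle of even degree on $\bP^1$ is acyclic. By the K\"unneth formula, each part restricts to an exceptional collection on $Y$. Hence $\ell(Y\times\bP^1)\leq2\ell(Y)$, and $c(\rho+1)\leq c(\rho)$. For large $\rho$, apply Theorem \ref{upper_bound} with the largest $k$ such that $2k^8+1\leq\rho$, and note that $\rho-2k^8=O(\rho^{7/8})$.
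\end{proof}

To pass from line bundles to vector bundles, we use Klyachko's theorem \cite{Kly90}. It identifies the category of torus-equivariant vector bundles with that of finite-dimensional vector spaces $F$ equipped with one filtration for each ray, such that the filtrations belonging to any one cone are split by a common basis of $F$. The following is a simple form of the splitting criteria in \cite{Kly90}.

\begin{lem} \label{small_rank}
An exceptional vector bundle on $X_{m,N}$ of rank $r\leq\sqrt N$ is a line bundle.
\end{lem}

\begin{proof}
An exceptional object on a smooth projective variety with a torus action admits an equivariant structure \cite[Lemma 2.2]{Pol11}. Let $F$ be the corresponding vector space, and let $P_e\subset\operatorname{End}(F)$ be the subspace preserving the $e$-th filtration. Since $\dim\operatorname{End}(F)=r^2\leq N$, the intersection of all the $P_e$ is the intersection of at most $N$ of them. The corresponding rays lie in a common cone by Proposition \ref{X_basic}. Hence $\bigcap_eP_e$ contains all the diagonal matrices in some basis. These give an $r$-dimensional space of endomorphisms of the bundle, so that $r=1$.
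\end{proof}

\begin{cor} \label{bounded_rank}
For every $\delta>0$ there is an $m$ with the following property. For every $r\geq1$ and all sufficiently large $N$, each exceptional collection on $X_{m,N}$ contains fewer than $\delta\rk K_0(X_{m,N})$ vector bundles of rank at most $r$.
\end{cor}

\begin{proof}
Choose $m$ so that the factor in Theorem \ref{upper_bound} is less than $\delta$, and take $N\geq\max(2^{km},r^2)$. By Lemma \ref{small_rank}, the members in question form an exceptional collection of line bundles.
\end{proof}

\begin{rem} \label{final_remark}
The lower bound $\rho\,2^{1-\rho}$ takes the values $1,1,3/4$ for $\rho=1,2,3$, and is therefore exact in these cases by \cite{Efi14}. Theorem \ref{main_intro} shows that it is exact up to a subexponential factor in general. We do not know whether $c(\rho)=\rho\,2^{1-\rho}$ for all $\rho$.
\end{rem}

\end{document}
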